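\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{recurrence}[theorem]{Recurrence}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}[section]
\DeclareMathOperator{\alt}{alt}

\begin{document}

\title{Tight bounds on Davenport--Schinzel sequences of unbounded order and on sets of permutations of unbounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_s(n)$ be the maximum length of a Davenport--Schinzel sequence of order $s$ over $n$ symbols. This function is well understood for fixed $s$. We determine $\log(\lambda_s(n)/n)$ up to an absolute constant factor for every $s\ge4$ that is even or at least the inverse Ackermann function $\alpha(n)$. For example, $\lambda_s(n)=n2^{\Theta(s\log^*n)}$ when $\log^*n\le s\le\log n/\log\log n$.

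We also show that $\lambda_s(n)\ge n^{2-o(1)}$ if and only if $s/\log n\to\infty$, and that the pigeonhole bound $s\binom n2+1$ is asymptotically exact when $s/\log^3n\to\infty$. The previous lower bounds for polylogarithmic $s$ were of the form $n^{1+o(1)}$.

For the maximum size $r_k(n)$ of a set of $n$-permutations with VC-dimension at most $k$, we determine $\log r_k(n)$ up to an absolute constant factor for all $k\ge\max\{6,\alpha(n)\}$.
\end{abstract}

\noindent\textbf{Keywords.} Davenport--Schinzel sequence, VC-dimension, set of permutations, inverse Ackermann function, branching process

\section{Introduction}

The \emph{alternation} of two distinct symbols $a,b$ in a sequence is the maximum length of a subsequence $abab\dots$ or $baba\dots$. A \emph{Davenport--Schinzel sequence of order $s$}, or a $\mathrm{DS}(s)$-sequence, has no two equal consecutive terms and has all alternations at most $s+1$. In 1965 Davenport and Schinzel~\cite{DS} asked for the maximum length $\lambda_s(n)$ of such a sequence over $n$ symbols. This is also the maximum number of pieces of the lower envelope of $n$ continuous functions, every two of which agree in at most $s$ points; see~\cite{SA}.

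The case of fixed $s$ was settled by Hart and Sharir~\cite{HS}, Agarwal, Sharir and Shor~\cite{ASS}, Nivasch~\cite{Niv} and Pettie~\cite{Pet}. For fixed $s\ge4$ and $t=\lfloor s/2\rfloor-1$, their results give $\lambda_s(n)=n2^{(1+o(1))\alpha(n)^t/t!}$.

Much less was known when $s$ grows with $n$. Two given symbols are adjacent at most $s$ times, so
\begin{equation}\label{eq:pig}
\lambda_s(n)\le s\binom n2+1.
\end{equation}
Roselle and Stanton~\cite{RS} showed that this is the right order of magnitude for $s\ge n$. Wellman and Pettie~\cite{WP}, who raised the problem of determining $\lambda_s(n)$ for all growing $s$, extended this to $s\ge n^{\varepsilon}$. (We also recall, without having been able to check it, a recent preprint of Geneson showing that~\eqref{eq:pig} is asymptotically exact for $s/\sqrt n\to\infty$.) For smaller orders, the lower bounds in~\cite{WP} are about $n2^s$ for $s\le\log\log n$ and about $ns^{\log\log_sn}$ beyond that. At $s=\sqrt{\log n}$, for instance, the known bounds on $\log(\lambda_s(n)/n)$ were of order $(\log\log n)^2$ from below and $\sqrt{\log n}\log\log n$ from above.

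To state our first result, write $f^{(j)}$ for the $j$th iterate of $f$. Let $A_1(x)=2^x$ and $A_{d+1}(x)=A_d^{(x)}(x)$. We put $\alpha(n)=\min\{d\ge2:A_d(4)\ge n\}$, which agrees with the usual definitions up to an additive constant. For $4\le s\le\log n$ let $t=\lfloor s/2\rfloor-1$ and
\begin{align*}
j_1&=\min\{j\ge1:A_1^{(j)}(1)\ge(\log n)/s\},\\
j_d&=\min\{j\ge1:A_d^{(j)}(s)\ge n\}\qquad\text{for }d\ge2,\\
\Phi_s(n)&=\min_{d\ge1}\;j_d\binom{t+d}{d}.
\end{align*}
Throughout the paper, \emph{the constants hidden in $O$, $\Omega$ and $\Theta$ are absolute}.

\begin{theorem}\label{thm:small}
Let $4\le s\le\log n$, and suppose that $s$ is even or $s\ge\alpha(n)$. Then
\[
\lambda_s(n)=n\,2^{\Theta(\Phi_s(n))}.
\]
\end{theorem}

For fixed $s$ the function $\Phi_s(n)$ is asymptotic to $\alpha(n)^t/t!$. In general, the terms with $d\ge2$ are $\Omega(s^2)$ and $j_1=\max\{1,\log^*((\log n)/s)\}$. Hence
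\[
\lambda_s(n)=n\,2^{\Theta(s\log^*n)}\qquad\text{for }\log^*n\le s\le\frac{\log n}{\log\log n}.
\]
For $s\ge\log n$ we get $\log(\lambda_s(n)/n)=\Theta(\log(sn))$ from Theorem~\ref{thm:small}, monotonicity in $s$, \eqref{eq:pig} and the trivial bound $\lambda_s(n)\ge s\lfloor n/2\rfloor$. In this range we can say more.

\begin{theorem}\label{thm:large}
\mbox{}
\begin{itemize}
\item[\rm(a)] For every $\varepsilon>0$ there is $C_\varepsilon$ such that for all $s\ge1$ and $n\ge C_\varepsilon$,
\[
\lambda_s(n)\ge(1-\varepsilon)\,s\binom n2\,n^{-C_\varepsilon\sqrt{(\log n)/s}}.
\]
\item[\rm(b)] There is $c>0$ such that $\lambda_s(n)=O\bigl(s^3n^{2-c(\log n)/s}\bigr)$ for all $s\ge\log n$.
\end{itemize}
\end{theorem}

Thus $\lambda_s(n)\ge n^{2-o(1)}$ exactly when $s/\log n\to\infty$. Moreover, $\lambda_s(n)=\Theta(sn^2)$ for $s\ge\log^3n$, and
\[
\lambda_s(n)=(1-o(1))\,s\binom n2\qquad\text{when }n\to\infty\text{ and }s/\log^3n\to\infty.
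\]

We next turn to permutations. A set $\mathcal P$ of permutations of $[n]=\{1,\dots,n\}$ \emph{shatters} a set of $k$ positions if the values at these positions occur in all $k!$ relative orders. Its \emph{VC-dimension} is the largest size of a shattered set. Let $r_k(n)$ be the maximum size of such a set $\mathcal P$ with VC-dimension at most $k$. Let $p_k(n)$ be the maximum number of $1$-entries in an $n\times n$ $(0,1)$-matrix in which no $k+1$ columns contain all $(k+1)$-permutation matrices.

Raz~\cite{Raz} proved that $r_2(n)$ is exponential in $n$. Cibulka and Kyn\v{c}l~\cite{CK} connected both functions with Davenport--Schinzel sequences. For fixed $k$ they obtained nearly tight bounds, which determine the order of $\log r_k(n)$ when $k$ is even. Sauer's lemma for set systems is valid for all dimensions at once, and the following theorem is a counterpart for permutations.

\begin{theorem}\label{thm:vc}
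If $\max\{6,\alpha(n)\}\le k\le\log n$, then
\[
p_k(n)=n\,2^{\Theta(\Phi_k(n))}\qquad\text{and}\qquad r_k(n)=2^{\Theta(n\Phi_k(n))}.
\]
\end{theorem}

It follows that $r_k(n)=2^{\Theta(n\log n)}$ for $k\ge\log n$, and that $r_k(n)\ge(n!)^{\Omega(1)}$ if and only if $k=\Omega(\log n)$.

The upper bounds are proved in Section~\ref{sec:ub}. We make the recurrences of~\cite{Niv,CK} uniform in the order and then iterate the resulting bound over decreasing scales. This iteration produces the factor $j_d$. The lower bounds are proved in Section~\ref{sec:lb}. For large orders, every symbol receives a random subtree of a fixed tree, chosen so that two such subtrees have a small intersection. A related use of random dyadic structure appears in Fox's lower bound on Stanley--Wilf limits~\cite{Fox}. For small orders we rearrange the construction of~\cite{ASS,Niv}.

We do not determine the constant factors in the exponents, and Theorem~\ref{thm:small} omits odd orders below $\alpha(n)$. Theorem~\ref{thm:large} places the answer to the next question between $\log^2n/\log\log n$ and $\log^3n$, up to constant factors.

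\begin{problem}
How large must $s$ be for $\lambda_s(n)=\Theta(sn^2)$ to hold?
\end{problem}

We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\section{Upper bounds}\label{sec:ub}

\subsection{Splitting sets by few partitions}

A \emph{$\tau$-partition} of $[m]$ is a partition into $\tau$ intervals. Fix $\eta\in\{1,2\}$. A $\tau$-partition \emph{splits} a set $X\subseteq[m]$ if every interval meets $X$, and every interval other than the first and the last contains at least $\eta$ elements of $X$. Let $Z_\tau(R,m)$ be the minimum size of a family of $\tau$-partitions such that every $X\subseteq[m]$ with $|X|\ge R$ is split by one of them. This is a variant of the interval chain problem of Alon et al.~\cite{AKNSS}. The number $Z_\tau(R,m)$ is nondecreasing in $m$, nonincreasing in $R$, and zero for $R>m$. The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:net}
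Let $4\le s\le\log n$. Suppose that $s\ge\alpha(n)$, or that $\eta=1$ and $s$ is even. Then there is an integer $R=2^{O(\Phi_s(n))}$ such that $Z_{s+1}(R,m)\le m$ for all $m\le2n$.
\end{lemma}

For an integer $h\ge0$ put
\[
z_\tau(R,h)=\max_{0\le h'\le h}2^{-h'}Z_\tau(R,2^{h'}),
\]
and let $\tau_0=4-\eta$.

\begin{observation}\label{obs:base}
We have $z_\tau(4^\tau,h)\le\binom h{\tau-1}$. If $\tau\le\tau_0$, then $z_\tau(4^\tau,h)\le1$.
\end{observation}

\begin{proof}
Let $X\subseteq[2^{h'}]$ have at least $4^\tau$ elements. Halve the ground set repeatedly, always keeping a half with at least half of the remaining elements of $X$, until a single point $x$ is left. At least $2\tau$ of the discarded halves meet $X$. List $2\tau$ of them from left to right and cut after the halves number $2,4,\dots,2\tau-2$. This partition splits $X$, and it is determined by $x$ and by $\tau-1$ of the $h'$ steps.

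For the second claim take all $\tau$-partitions if $\tau\le2$. If $\tau=3$ and $\eta=1$, take those with a one-element middle interval.
\end{proof}

In the next two proofs we may assume $h'>y$. We divide $[2^{h'}]$ into $2^{h'-y}$ intervals of length $2^y$, called \emph{layers}.

\begin{recurrence}\label{rec:one}
For all integers $h,y\ge0$,
\[
z_\tau(RR',h)\le2^{-y}z_\tau(R,h)+z_\tau(R',y).
\]
\end{recurrence}

\begin{proof}
A set of size at least $RR'$ meets at least $R$ layers or has at least $R'$ elements in one layer. In the first case we use a partition of the set of layers. In the second case we use a partition of that layer and enlarge its first and last intervals.
\end{proof}

The second recurrence is a simplified form of those in~\cite{Niv,CK}.

\begin{recurrence}\label{rec:two}
If $\tau\ge3$ and $R\ge2R'+(R''+1)R'''$, then
\[
z_\tau(R,h)\le z_\tau(R,y)+2z_{\tau-1}(R',y)+z_{\tau-2}(R'',y)+2^{-y}z_\tau(R''',h).
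\]
\end{recurrence}

\begin{proof}
Let $|X|\ge R$. The first term accounts for the sets $X$ contained in one layer, so assume that $X$ meets at least two layers.

Suppose that the first layer meeting $X$ has more than $R'$ of its elements. Set the last of these aside and split the others by a $(\tau-1)$-partition of the layer. The last interval of this partition then has at least two elements of $X$. Enlarge the first interval to the left, and add all later layers as one more interval. The case of the last layer is symmetric.

If some other layer has at least $R''+2$ elements of $X$, set aside the first and the last of them, split the rest by a $(\tau-2)$-partition of the layer, and add one interval on each side. In the remaining case $X$ meets at least $(R-2R')/(R''+1)\ge R'''$ layers, and we use a partition of the set of layers.
\end{proof}

Let $R_\tau(d)=4^\tau$ if $d=1$ or $\tau\le\tau_0$. Otherwise let
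\[
R_\tau(d)=2R_{\tau-1}(d)+(R_{\tau-2}(d)+1)R_\tau(d-1).
\]
The numbers $Q(u,d)=\max\{R_\tau(d):\tau\le\tau_0+2u\}$ satisfy $Q(0,d)\le4^3$ and $Q(u,1)\le4^{3+2u}$. For $u\ge1$ and $d\ge2$ they satisfy $Q(u,d)\le10\,Q(u-1,d)\,Q(u,d-1)$. Pascal's rule, applied to $\log(10Q)$, gives
\begin{equation}\label{eq:R}
\log R_\tau(d)\le10\binom{u+d}d\qquad\text{for }\tau\le\tau_0+2u.
\end{equation}

Fix $\sigma=s+1$ and $x_0=100\sigma^2$. We write $h\to_dy$ if $z_\tau(R_\tau(d),h)\le2^y$ for all $\tau\le\sigma$. This relation remains true when $h$ is decreased or $y$ is increased. By Observation~\ref{obs:base},
\begin{equation}\label{eq:one}
z_\tau(4^\tau,h)\le(4h/\sigma)^\sigma\qquad\text{for }\tau\le\sigma\le h.
\end{equation}

\begin{lemma}\label{lem:arrow}
For every integer $x\ge x_0$ we have $A_1(x)\to_1\sigma(x+2)\to_1x$, and $A_d(x)\to_dx$ for all $d\ge2$.
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{eq:one}, since $\sigma\le\sqrt x/10$. Let $d\ge2$. By induction, for every $x'\ge x_0$ we can get from $A_{d-1}(x')$, and hence also from $x'+1$, to $x'$ by at most two arrows $\to_{d-1}$. So there is a chain
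\[
A_d(x)=y_i\to_{d-1}y_{i-1}\to_{d-1}\dots\to_{d-1}y_0=x_0\qquad\text{with }i\le4x.
\]
Put $a_\tau(l)=z_\tau(R_\tau(d),y_l)$ and $K=(400\sigma)^\sigma$. As $R_\tau(d)\ge4^\tau$, inequality~\eqref{eq:one} gives $a_\tau(0)\le K$. We have $a_\tau(l)\le1$ for $\tau\le\tau_0$. For $\tau_0<\tau\le\sigma$, Recurrence~\ref{rec:two} gives
\[
a_\tau(l+1)\le a_\tau(l)+2a_{\tau-1}(l)+a_{\tau-2}(l)+1.
\]
By induction on $l$ we get $a_\tau(l)\le K(4l+1)^\tau$. Thus $a_\tau(i)\le(400\sigma(16x+1))^\sigma\le2^x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $d$ attain the minimum in $\Phi_s(n)$. Since $j_{\alpha(n)}=1$, we have $d\le\alpha(n)$. If $\eta=1$ and $s$ is even, then $\sigma=\tau_0+2t$. Otherwise $\sigma\le\tau_0+2(t+1)$ and $d\le s$, so that $\binom{t+1+d}d\le4\binom{t+d}d$. In both cases~\eqref{eq:R} gives $\log R_\sigma(d)=O\bigl(\binom{t+d}d\bigr)$.

Let $h=\lceil\log(2n)\rceil$. We claim that a chain of $i$ arrows $\to_d$, with $1\le i\le2j_d$, leads from $h$ to some $y=O\bigl(\binom{t+d}d\bigr)$. If $d\ge2$, then $h\le n\le A_d^{(j_d)}(x_0)$. Lemma~\ref{lem:arrow} leads us to $y=x_0$, which is $O\bigl(\binom{t+2}2\bigr)$. If $d=1$, then $h\le\sigma A_1^{(j_1)}(5)$. By~\eqref{eq:one} we have $\sigma2^x\to_1\sigma(x+2)\to_1\sigma x$ for all $x\ge5$, so we reach $y=5\sigma$.

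Apply Recurrence~\ref{rec:one} along the chain. Every arrow contributes at most $1$, and $z_\sigma(2^y+1,y)=0$. Hence $z_\sigma(R_\sigma(d)^i(2^y+1),h)\le i$. One more application, with layers of length $2^i$, gives
\[
z_\sigma(R,h)\le2^{-i}i\le\tfrac12\qquad\text{for }R=R_\sigma(d)^i(2^y+1)(2^i+1)=2^{O(\Phi_s(n))}.
\]
Rounding $m$ up to a power of two finishes the proof.
\end{proof}

\subsection{Sequences and matrices}

A \emph{chunk} in a $(0,1)$-matrix is a set of consecutive $1$-entries of one column. A matrix with $n$ columns and $E$ $1$-entries has at least $E/R-n$ disjoint chunks of size $R$. Disjoint chunks that meet both the first and the last interval of a partition of the rows into at least two intervals lie in different columns.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:small}]
Take $R$ from Lemma~\ref{lem:net} with $\eta=1$. Suppose that a $\mathrm{DS}(s)$-sequence over $n$ symbols has length $4sR^2n$. Cut it into $2n$ windows of length $2sR^2$. By~\eqref{eq:pig}, every window has at least $2R$ distinct symbols. The incidence matrix of windows and symbols therefore has at least $3n$ disjoint chunks of size $R$. Two of them are split by the same $(s+1)$-partition of the rows. The two corresponding symbols both occur in each of $s+1$ disjoint intervals of the sequence. Their alternation is then at least $s+2$, a contradiction.
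\end{proof}

In the same way, with $s=k$, an $n\times n$ matrix with $(k+2)Rn$ $1$-entries has $k+1$ disjoint chunks split by one $(k+1)$-partition. Their columns contain all $(k+1)$-permutation matrices. This proves the upper bound on $p_k(n)$ in Theorem~\ref{thm:vc}.

\subsection{Sets of permutations}

As in~\cite{Raz,CK}, we repeatedly pass to a subfamily that uses fewer pairs of a position and a value. The corresponding step in~\cite{CK} loses a factor $(k+1)!$, which is too much here. We replace it by a halving argument on shattered sets, an idea used by Alon et al.~\cite{AHHM} for partial concept classes.

A set of coordinates is \emph{full} for $\mathcal V\subseteq[\sigma]^B$ if the projection of $\mathcal V$ to these coordinates is surjective.

\begin{lemma}\label{lem:cover}
Let $\sigma\ge2$, and suppose that no set of $\sigma$ coordinates is full for $\mathcal V\subseteq[\sigma]^B$. Then $\mathcal V$ can be divided into at most $\exp(\sigma^2\ln^2(B+1))$ classes so that within each class every coordinate misses some value.
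\end{lemma}

\begin{proof}
Let $f(\mathcal W)$ be the number of sets full for $\mathcal W$. Then $f(\mathcal V)\le(B+1)^\sigma$, and $f(\mathcal W)\ge1$ for nonempty $\mathcal W$. Fix a coordinate $i$ and let $\mathcal W_a=\{w\in\mathcal W:w_i=a\}$. A set that is full for some $\mathcal W_a$ avoids $i$ and is full for $\mathcal W$. If it is full for every $\mathcal W_a$, then its union with $\{i\}$ is full for $\mathcal W$ as well. Hence $\sum_af(\mathcal W_a)\le(\sigma-1)f(\mathcal W)$. Fix a value $a=a(\mathcal W,i)$ with $f(\mathcal W_a)\le(1-1/\sigma)f(\mathcal W)$.

Given $v\in\mathcal V$, start with $\mathcal W=\mathcal V$ and go through $i=1,\dots,B$. If $v_i=a(\mathcal W,i)$, mark $i$ and replace $\mathcal W$ by $\mathcal W_{v_i}$. Otherwise do nothing. Since $v$ stays in $\mathcal W$, at most $\sigma^2\ln(B+1)$ coordinates get marked. Classify the vectors by their sets of marked coordinates. This set determines all the values $a(\mathcal W,i)$ used in the process. Within one class, a marked coordinate is therefore constant and an unmarked one misses its value $a(\mathcal W,i)$.
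\end{proof}

\begin{proof}[Proof of the upper bound on $r_k(n)$ in Theorem~\ref{thm:vc}]
Let $\sigma=k+1$ and take $R$ from Lemma~\ref{lem:net} with $s=k$ and $\eta=2$. Let $\mathcal P\ne\emptyset$ have VC-dimension at most $k$. Consider the matrix with $1$-entries at the positions $(\pi(i),i)$ for $\pi\in\mathcal P$ and $i\in[n]$, and let $vn$ be the number of its $1$-entries. Then $1\le v\le n$, and $|\mathcal P|\le v^n$ by the inequality of arithmetic and geometric means.

Suppose that $v\ge v_0=(48\sigma R)^8$. Let $B=\lfloor v/(4R+4)\rfloor\ge v/(16R)$ and $b=2B$. The matrix has at least $n$ disjoint chunks of size $(R+1)b$. In each of them select the entries number $b,2b,\dots,Rb$. Divide the rows into $\lceil n/b\rceil\le n/B$ groups of at most $b$ consecutive rows. The selected entries of a chunk lie in $R$ different groups. By Lemma~\ref{lem:net}, one $\sigma$-partition of the groups splits these $R$-sets for $B$ of the chunks. We obtain $\sigma$ intervals of rows and $B$ columns, each with at least $b$ $1$-entries in every interval.

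Assign to $\pi\in\mathcal P$ the vector in $[\sigma]^B$ that records the interval containing $\pi(i)$ for each of these columns $i$. A full set of $\sigma$ coordinates would be shattered by $\mathcal P$, so Lemma~\ref{lem:cover} applies. Keep only the class with the most permutations. Each of the $B$ columns loses at least $b$ $1$-entries, so the new parameter $v'$ satisfies $n(v-v')\ge B^2$. As $v\ge v_0$, the value of $\ln|\mathcal P|$ decreases by at most
\[
\sigma^2\ln^2v\le9\sigma^2v^{1/4}\le B^2v^{-3/2}\le n\int_{v'}^vx^{-3/2}\,dx.
\]
Repeat this step until $v<v_0$. The total decrease is at most $n\int_1^\infty x^{-3/2}\,dx=2n$. Thus $r_k(n)\le(e^2v_0)^n=2^{O(n\Phi_k(n))}$.
\end{proof}

\subsection{Sequences of large order}

\begin{proof}[Proof of Theorem~\ref{thm:large}(b)]
We may assume $n\ge8$. Let
\[
x=\lfloor(\log n)/3\rfloor,\qquad\gamma=\frac x{10^4s},\qquad\rho=\sqrt{(1-\gamma)/2}.
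\]
Cut a longest $\mathrm{DS}(s)$-sequence into $2^x$ windows whose lengths differ by at most one, and regard them as the leaves of a complete binary tree. For a symbol $a$, let $T_a$ consist of the windows containing $a$ and their ancestors. Let $\chi_a$ be the characteristic vector of the nodes that have both children in $T_a$. For $a\ne b$, the tree $T_a\cap T_b$ has $\langle\chi_a,\chi_b\rangle+1$ leaves. They correspond to disjoint intervals containing both symbols, so $\langle\chi_a,\chi_b\rangle\le s$.

We count every node among its own ancestors and descendants. For a leaf $z$ and a node $u$ let $\omega_z(u)=\sum_v\rho^{\mathrm{dist}(v,u)}$, where $v$ runs over the common ancestors of $u$ and $z$. At most $(x+1)2^i$ nodes $u$ are at distance $i$ from the path between the root and $z$, and they satisfy $\omega_z(u)\le4\rho^i$. Hence
\[
\|\omega_z\|^2\le16(x+1)/\gamma\le320000s.
\]
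Call $a$ \emph{exceptional} if $\langle\chi_a,\omega_z\rangle\ge800s$ for some $z$. If this holds for $r$ symbols and the same $z$, the Cauchy--Schwarz inequality gives
\[
2sr^2\le\Bigl\|\sum\chi_a\Bigr\|^2\le sr^2+r2^x.
\]
So $r\le2^x$, and there are at most $4^x$ exceptional symbols.

Let $a$ be a symbol that is not exceptional. For $v\in T_a$ put $F(v)=1/\rho+\sum_u\rho^{\mathrm{dist}(v,u)}\chi_a(u)$, where $u$ runs over the descendants of $v$. An inner node $v\in T_a$ has $1+\chi_a(v)$ children $v'$ in $T_a$, and therefore
\[
\rho\sum_{v'}F(v')=F(v)-(1/\rho-1)\le F(v)-0.4.
\]
Walk down $T_a$ from the root, choosing each child $v'$ of $v$ with probability proportional to $F(v')$. This probability is at least $\rho e^{0.4/F(v)}F(v')/F(v)$. The sum of $F$ over the $x$ inner nodes above a leaf $z\in T_a$ is at most $2x+\langle\chi_a,\omega_z\rangle\le1000s$. The sum of $1/F$ over these nodes is thus at least $x^2/(1000s)=10\gamma x$. So the walk ends in $z$ with probability at least
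\[
\frac{\rho^xe^{4\gamma x}}{1000s}\ge\frac{2^{-x/2}e^{\gamma x}}{1000s}.
\]
It follows that $a$ occurs in at most $1000s2^{x/2}e^{-\gamma x}$ windows.

By averaging, and since $4^x\le n2^{-x}$, some window has at most $1001sn2^{-x/2}e^{-\gamma x}$ distinct symbols. Applying~\eqref{eq:pig} to this window yields $\lambda_s(n)=O(s^3n^2e^{-2\gamma x})$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{Sequences of large order}

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
Let $\varepsilon\le1/4$. We prove the bound with $1-4\varepsilon$ in place of $1-\varepsilon$. Let $q=\lfloor(\varepsilon/16)\sqrt{s/\ln n}\rfloor$. If $q<2$, the bound follows from $\lambda_s(n)\ge s$ once $C_\varepsilon\ge64/\varepsilon$. So assume $q\ge2$ and put
\[
\gamma=\frac1q,\qquad h=\lceil\log n\rceil,\qquad w=\Bigl\lceil\frac{14q\ln n}\varepsilon\Bigr\rceil,\qquad L=\Bigl\lfloor\frac{(1-2\varepsilon)s}w\Bigr\rfloor.
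\]
Then $16qw\le\varepsilon s$ and $(L-1)w\ge(1-3\varepsilon)s$.

Take an ordered forest of $w$ complete $4$-ary trees of depth $h$. Each of the $n$ symbols independently chooses a random subforest. It chooses all the roots, and it chooses each child of a chosen node independently with probability $p=\sqrt{1-\gamma}/2$. Go through the leaves from left to right, skipping those chosen by more than $q+2$ symbols. At each remaining leaf, write a word $abab\dots$ of length $L$ for every pair $\{a,b\}$ of symbols that chose it.

Fix two symbols $a,b$. Let $X$ be the number of inner nodes, and $Y$ the number of leaves, chosen by both. We call these nodes common. The leaves that are not common are covered by at most $4X$ subtrees whose roots are not common, and each such subtree carries at most one of $a,b$. A common leaf carries at most one word with both symbols and at most $2q$ words with one of them. The alternation of $a$ and $b$ is therefore at most $4X+(L+2q)Y$.

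For a single tree, the expectation of $e^{\gamma^2X/2}(1+\gamma)^Y$ is at most $1+\gamma$. This is clear for depth $0$, and it follows by induction on the depth from
\[
e^{\gamma^2/2}(1+p^2\gamma)^4\le e^{\gamma^2/2+(1-\gamma)\gamma}=e^{\gamma-\gamma^2/2}\le1+\gamma.
\]
By Markov's inequality, with probability at least $1-n^{-5}$ all pairs satisfy $e^{\gamma^2X/2}(1+\gamma)^{Y-w}\le n^7$ in the whole forest. Call such an outcome \emph{good}. In a good outcome,
\[
Y\le w+14q\ln n\le(1+\varepsilon)w\qquad\text{and}\qquad X\le2qw+14q^2\ln n\le3qw.
\]
All alternations are then at most $(1+\varepsilon)Lw+16qw\le s$.

We have $\mathbb EY=w(1-\gamma)^h$. The expected number of other symbols choosing a given leaf is at most $np^h\le1$, so a common leaf is skipped with probability at most $\gamma$. No pair has more than $w4^h$ words. Hence in some good outcome the total number of words is at least
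\[
\binom n2w\bigl((1-\gamma)^{h+1}-4^hn^{-5}\bigr)\ge\binom n2w(1-\gamma)^{h+1}\Bigl(1-\frac{16}{n^2}\Bigr).
\]
Removing immediate repetitions costs at most one term per word. Since $(1-\gamma)^{h+1}\ge n^{-6\gamma}$, for large $n$ we obtain a $\mathrm{DS}(s)$-sequence of length at least $(1-4\varepsilon)s\binom n2n^{-6\gamma}$. Finally, $\gamma\le(32/\varepsilon)\sqrt{(\ln n)/s}$.
\end{proof}

\subsection{Random trees that branch rarely}

A \emph{blocked sequence} is a concatenation of \emph{blocks}, each consisting of distinct symbols. Equal symbols may be adjacent across the boundary of two blocks. An \emph{$(s,\mu,N)$-sequence} is a blocked sequence with $N$ symbols and at most $N$ blocks in which every symbol occurs at least $\mu$ times and all alternations are at most $s+1$.

In the next construction each symbol branches $jb$ times, although the order is only $O(b)$. The point is that two symbols following a common path usually branch in different parts of it.

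\begin{lemma}\label{lem:random}
Let $j\ge1$ and let $b$ be a positive multiple of $j$. There is a $(504b,2^{jb-1},N)$-sequence with $\log N\le2bA_1^{(4j+2)}(1)$.
\end{lemma}

\begin{proof}
\emph{The tree.} Let $G_0=10j$, and for $i=1,\dots,j$ let
\[
W_i=2^{8jG_{i-1}},\qquad G_i=G_{i-1}2^{W_i}.
\]
Let $H=b(W_1+\dots+W_j)$ and $g_l=10j2^{\lceil l/b\rceil}$. Consider the ordered tree with the root on level $H$ and the leaves on level $0$ in which a node on level $l\ge1$ has $2^{g_l}$ children. Such a node lies above $2^{y_l}$ leaves, where $y_l=g_1+\dots+g_l\le2bg_l$. Let $N=2^{y_H}$ be the number of leaves. We have $g_H=G_j$, $G_i\le A_1^{(3)}(G_{i-1})$ and $G_0\le A_1^{(j+2)}(1)$, which gives the stated bound on $N$.

Divide the levels $1,\dots,H$, from the bottom up, into $j$ \emph{stages}, where stage $i$ has $bW_i$ levels. In stage $i$ we have $g_l\le G_i$. Divide stage $i$ into $b/j$ \emph{segments} of consecutive levels, each consisting of $W_i$ \emph{slots} of $j$ consecutive levels. There are $b$ segments in total.

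\emph{The random sets.} Take $2N$ symbols, which act independently. A symbol $a$ picks a uniformly random slot in every segment, and the $jb$ levels of these slots become \emph{active} for $a$. Then it grows a subtree $T_a$ from the root. At a node on an active level it takes a uniformly random pair of children, and at any other inner node it takes one uniformly random child. Let $T_a(l)$ be the set of nodes of $T_a$ on level $l$. Then $|T_a(0)|=2^{jb}$.

For two sets of nodes on one level, let $\alt$ denote the maximum length of a strictly increasing sequence of nodes taken alternately from the two sets. For all $a\ne a'$ and all $l\ge1$ such that
\begin{equation}\label{eq:bad}
\alt(T_a(l-1),T_{a'}(l-1))>168b,
\end{equation}
delete from $T_a(0)$ and $T_{a'}(0)$ all leaves below the nodes of $T_a(l)\cap T_{a'}(l)$. Condition~\eqref{eq:bad} always refers to the original trees. Let $S_a$ be what remains of $T_a(0)$.

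We claim that $\alt(S_a,S_{a'})\le168b$. This is clear if~\eqref{eq:bad} holds for no $l$. Otherwise take the largest $l$ for which it holds. Leaves of $S_a$ and of $S_{a'}$ have different ancestors on level $l$, so $\alt(S_a,S_{a'})\le\alt(T_a(l),T_{a'}(l))\le168b$.

\emph{Alternation along a common path.} Fix symbols $a\ne a'$, a leaf $x$ with ancestors $v_1,\dots,v_H$, and a level $l\ge1$, lying in stage $i$. Suppose that $x\in T_a$ and $v_l\in T_{a'}$. We call $v_l,\dots,v_H$ the \emph{spine}. A node is \emph{common} if it lies in both trees and its level is at least $l$. Let $X$ be the number of common nodes outside the spine. Let $\kappa$ be the number of segments in stages $i,\dots,j$ in which $a$ and $a'$ picked the same slot. We show that
\begin{equation}\label{eq:alt}
\alt(T_a(l-1),T_{a'}(l-1))\le4b+2j\kappa+8(X+1).
\end{equation}

An \emph{exit} is a node of $T_a\cup T_{a'}$ that is not common but has a common parent. Every node of the two trees on level $l-1$ is an exit or lies below one. An exit on a level at least $l$ belongs to only one of the trees. So an alternating sequence on level $l-1$ gives an equally long alternating sequence of exits.

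First consider the exits whose parent is some $v_{l'}$ with $l'>l$. Each such parent has at most one of these exits in $T_a$, and only if $l'$ is active for $a$. The same holds for $a'$. On either side of the spine these exits are ordered monotonically by level. A segment in which the slots differ thus gives at most two runs of exits on each side, each run belonging to one tree. A segment in which the slots agree gives at most $2j$ exits. So an alternating sequence of these exits has at most $4b+2j\kappa$ terms. There are at most $4(X+1)$ other exits, and each of them increases the maximum length by at most two. This proves~\eqref{eq:alt}.

\emph{Few leaves are deleted.} The event $x\in T_a$ is independent of the choice of slots. Stage $i$ has $b/j$ segments, so $\kappa\le b/j$ if $i=j$. For $i<j$,
\[
\Pr[\kappa>2b/j]\le2^bW_{i+1}^{-b/j}\le2^{-7bg_l}.
\]
Now fix the slots of both symbols. The probability of $v_l\in T_{a'}$ is at most $2^{jb+y_l}/N\le2^{3bg_l}/N$. Condition on $x\in T_a$ and $v_l\in T_{a'}$, and expose the children of the common nodes above level $l$, one node at a time. Call a node a \emph{success} if it has a common child outside the spine. Every node is a success with conditional probability at most $4\cdot2^{-g_l}$, and it has at most two such children. Only the at most $jb$ spine nodes on levels active for $a$ need to be examined. If $X\ge20b$, there are at least $10b$ successes among the first $jb+20b$ examined nodes. As $g_l\ge20j$, this has probability at most
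\[
2^{jb+20b}(4\cdot2^{-g_l})^{10b}\le2^{-7bg_l}.
\]
If $\kappa\le2b/j$ and $X<20b$, then~\eqref{eq:bad} fails by~\eqref{eq:alt}. Summing over $a'$ and $l$, and using $bg_l\ge20l$, we get
\[
\Pr[x\notin S_a\mid x\in T_a]\le\sum_{l\ge1}2N\cdot\frac{2^{3bg_l}}N\cdot2\cdot2^{-7bg_l}<\frac14.
\]

By Markov's inequality, $|S_a|\ge2^{jb-1}$ with probability at least $1/2$. So in some outcome this holds for at least $N$ symbols, and we keep $N$ of them. For each leaf $x$, from left to right, write a block consisting of the kept symbols $a$ with $x\in S_a$. A block contains at most two terms of an alternating subsequence. Taking every third term, we see that the alternation of $a$ and $a'$ is at most $3\alt(S_a,S_{a'})\le504b$.
\end{proof}

\subsection{Nested sequences}

In this subsection all blocks of a sequence have the same length, called its \emph{width}, and all symbols occur the same number of times, called its \emph{multiplicity}. We write $|S|$ for the length of $S$. The sequence is \emph{nested} if, whenever $b$ precedes $a$ in some block, this is their only common block and the restriction to $\{a,b\}$ has the form $a^*b^*[ba]b^*a^*$. Here the brackets mark the common block and a star denotes a possibly empty run.

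We use the two operations of~\cite{ASS,Niv}. If the width of $S$ equals the number of symbols of $U$, then $S\circ U$ is obtained by replacing every block of $S$ by a copy of $U$ on the symbols of that block, with the first occurrences in the order of the block. If the width of $U$ equals the number of blocks of $S$, then $U\diamond S$ is obtained by replacing every block of $U$ by a copy of $S$ on new symbols, and appending the $i$th symbol of the replaced block to the $i$th block of the copy, for every $i$.

\begin{observation}\label{obs:ops}
Let $t\ge1$, and let $S$ be nested with all alternations at most $2t+3$.
\begin{itemize}
\item[\rm(i)] If all alternations in $U$ are at most $2t+1$, then those in $S\circ U$ are at most $2t+3$.
\item[\rm(ii)] If all alternations in $U$ are at most $2t+3$, then $U\diamond S$ is nested and its alternations are at most $2t+3$.
\end{itemize}
\end{observation}

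\begin{proof}
(i) The alternation of two symbols with no common block does not change. In $a^*b^*[ba]b^*a^*$ the bracket becomes a word that starts with $b$ and has at most $2t+1$ runs. Since $2t+1$ is odd, it still has at most $2t+1$ runs together with the two adjacent runs of $b$.

(ii) Two symbols of $U$ keep their alternation and share no block. Nothing changes inside a copy of $S$, and symbols from different copies have alternation $2$. A symbol $a$ of $U$ occurs at most once within a copy of $S$, at the end of a block. Its alternation with a symbol $b$ of this copy is thus at most $5$. If they share a block, their restriction has the required form.
\end{proof}

We define sequences $U_{t,d}(w)$ and nested sequences $S_{t,d}(w)$. Let $U_{0,d}(w)$ consist of the two blocks $[1\dots w][w\dots1]$. For $t\ge1$, the symbols of $S_{t,0}(w)$ are the pairs in $[w]^2$. Its blocks are $[(i,1)\dots(i,w)]$ for $i=1,\dots,w$, followed by $[(w,i)\dots(1,i)]$ for $i=1,\dots,w$. This sequence is nested. For $t,d\ge1$ let $S_{t,d}(0)$ be a single empty block, and for $w\ge1$ let
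\[
U_{t,d}(w)=S_{t,d-1}(g)\circ U_{t-1,d}(w),\qquad S_{t,d}(w)=U_{t,d}(f)\diamond S_{t,d}(w-1),
\]
where $g$ and $f$ are the widths required by the operations. By Observation~\ref{obs:ops} and Pascal's rule, both sequences have width $w$, multiplicity $2^{\binom{t+d}d}$, and alternations at most $2t+3$.

In contrast to the classical construction, the sequence substituted into the blocks is not made nested first. As a result, the level of the Ackermann hierarchy that bounds the length does not depend on $t$. Let $F_0(x)=2x^3$ and $F_d(x)=F_{d-1}^{(2x^2)}(x)$.

\begin{lemma}\label{lem:size}
If $x\ge\max\{t,w,2\}$, then $x|S_{t,d}(w)|\le F_d(x)$. If $d\ge1$ and $x\ge9$, then $F_d(x)\le A_d^{(3)}(x)$.
\end{lemma}

\begin{proof}
The first claim holds for $d=0$. Let $d\ge1$. Since $|S\circ U|\le|S||U|$, the induction hypothesis gives $|U_{t,d}(f)|\le F_{d-1}^{(t+1)}(y)$ for $y\ge\max\{t,f,2\}$. The sequence $U\diamond S$ has $|U|$ blocks. So $S_{t,d}(w)$ has at most $y=F_{d-1}^{(w(t+1))}(x)$ blocks, and $x|S_{t,d}(w)|\le y^3\le F_{d-1}(y)\le F_d(x)$.

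For $x\ge9$ we have $6x^2\le2^x$. Hence $F_1(x)\le x^{4^{2x^2}}\le A_1^{(2)}(5x^2)\le A_1^{(3)}(x)$. For $d\ge2$, induction gives $F_d(x)\le A_{d-1}^{(6x^2)}(x)\le A_d(6x^2)\le A_d^{(2)}(x)$.
\end{proof}

\begin{corollary}\label{cor:nested}
For $d\ge1$ and $1\le j\le t$ there is a $(2t+2,\mu,N)$-sequence with
\[
\log\mu=\binom{t+d+1}{d+1}-\binom{t+d+1-j}{d+1}\qquad\text{and}\qquad N\le A_d^{(3j+6)}(2t+2).
\]
\end{corollary}

\begin{proof}
The stated value of $\log\mu$ equals $\sum_{i=1}^j\binom{t-j+i+d}d$. Let $V_0$ be a single block of length $\mu$. For $i=1,\dots,j$ let $V_i=S_{t-j+i,d}(g)\circ V_{i-1}$, where $g$ is the number of symbols of $V_{i-1}$. By Observation~\ref{obs:ops}, all alternations in $V_j$ are at most $2t+3$. Its width and its multiplicity both equal $\mu$, so it has as many blocks as symbols.

Lemma~\ref{lem:size} with $x=A_d(2t+2)$ shows that $2^{\binom{t+d}d}\le|S_{t,d}(1)|\le y$, where $y=A_d^{(4)}(2t+2)$. Hence $\mu\le y^y\le A_d^{(6)}(2t+2)$. By the same lemma, $|V_j|\le F_d^{(j)}(A_d^{(6)}(2t+2))\le A_d^{(3j+6)}(2t+2)$.
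\end{proof}

\subsection{Sequences, matrices and sets of permutations}

\begin{lemma}\label{lem:all}
There is $c>0$ such that for all $4\le s\le\log n$ there is an $(s,\mu,N)$-sequence with $N\le n$ and $\log\mu\ge c\,\Phi_s(n)-1$.
\end{lemma}

\begin{proof}
Suppose first that $j_2\le9$. Then $\Phi_s(n)\le\min\{sj_1,9s^2\}$. Let $C_0=2A_1^{(6)}(1)$. If $s<C_0$, then $\Phi_s(n)$ is bounded and a sequence with one term suffices. Otherwise let
\[
j=\min\bigl\{\max\{1,\lfloor(j_1-3)/4\rfloor\},\ \lfloor s/C_0\rfloor\bigr\},
\]
let $b$ be the largest multiple of $j$ not exceeding $s/C_0$, and apply Lemma~\ref{lem:random}. We have $504b\le s$ and $jb=\Omega(\min\{sj_1,s^2\})$. If $j=1$, then $\log N\le s\le\log n$. If $j>1$, then $\log N\le sA_1^{(j_1-1)}(1)<\log n$.

Now suppose that $j_2\ge10$, and let $d\ge2$ be the largest index with $j_d\ge10$. Write $K=\binom{t+d+1}{d+1}$. Then $\Phi_s(n)\le\min\{j_d\binom{t+d}d,9K\}$. Apply Corollary~\ref{cor:nested} with $j=\min\{t,\lfloor(j_d-7)/3\rfloor\}$. We get $N\le A_d^{(j_d-1)}(s)<n$. If $j=t$, then $\log\mu=K-1$. Otherwise $j\ge j_d/12$, and
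\[
\log\mu\ge K\Bigl(1-\Bigl(1-\frac{d+1}{t+d+1}\Bigr)^j\Bigr)\ge\frac12\min\Bigl\{K,\ j\binom{t+d}d\Bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:small} and~\ref{thm:vc}]
Concatenate $\lfloor n/N\rfloor$ copies of the sequence from Lemma~\ref{lem:all} on disjoint alphabets, and add new symbols as one-term blocks until there are $n$ symbols. The resulting sequence $S$ has at most $n$ blocks, and at least $n/2$ of its symbols occur at least $\mu$ times. Removing the immediate repetitions gives $\lambda_s(n)\ge\mu n/2-n$. Together with $\lambda_s(n)\ge2n-1$, which covers bounded values of $\Phi_s(n)$, this proves the lower bound in Theorem~\ref{thm:small}.

For Theorem~\ref{thm:vc}, take $S$ with $s=k-2$. The minimum in $\Phi_{k-2}(n)$ is attained at some $d\le\alpha(n)\le k$, and $j_d$ is nonincreasing in the order. Thus $\Phi_k(n)\le5\Phi_{k-2}(n)$.

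We claim that no $k+1$ symbols appear in $S$ as subsequences in all possible orders. The argument is a version of the one in~\cite[Section~3.2]{CK}. If a sequence contains all $r!$ concatenations of the words $a_1b_1,\dots,a_rb_r$ on $2r$ distinct symbols, then it contains $(a_ib_i)^r$ for some $i$. To see this, take the shortest prefix containing each of the words as a subsequence, and say that $a_rb_r$ is completed last. The rest of the sequence contains all concatenations of the other $r-1$ words, and induction applies. With $r=\lfloor(k+1)/2\rfloor$ we would get an alternation of at least $k=s+2$. This proves the claim.

The incidence matrix of the blocks and the symbols of $S$ now shows that $p_k(n)\ge\mu n/2$. Next, choose one occurrence of every symbol $a\in[n]$, and let $\pi(a)$ be its rank among the chosen occurrences. By the claim, the permutations $\pi$ obtained in this way form a set of VC-dimension at most $k$. There are at least $\mu^{n/2}$ choices. Each is determined by $\pi$ and by the numbers of chosen occurrences in the blocks, for which there are at most $4^n$ possibilities. Hence $r_k(n)\ge(\sqrt\mu/4)^n$.

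For bounded values of $\Phi_k(n)$ we use $p_k(n)\ge2n$, given by two full rows, and $r_k(n)\ge2^{\lfloor n/2\rfloor}$, given by the products of the transpositions $(2i-1\;\;2i)$.
\end{proof}

\end{document}
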